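\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\rme}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nonintegrability and chaos of the Chaplygin ball\\ on a rotating plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider a balanced ball that rolls without slipping on a uniformly rotating horizontal plane. Numerical evidence of chaos in this system was obtained by Bizyaev, Borisov and Mamaev for several sets of parameters. We prove that, for every nonzero angular velocity of the plane and every nonspherical tensor of inertia, the system has positive topological entropy and no additional real-analytic integral. If the moments of inertia are distinct, chaos occurs for every value of the angular momentum and on all sufficiently low levels of the Jacobi integral. If exactly two of them coincide, it occurs whenever the horizontal part of the angular momentum is large enough. The subsystem with vertical angular momentum has an additional analytic integral if and only if the ball is dynamically symmetric.

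\bigskip
\noindent{\it Keywords}: Chaplygin ball, affine constraints, nonintegrability, splitting of separatrices, adiabatic invariant, topological entropy.

\noindent Mathematics Subject Classification: 37J60, 37J30, 37B40

\section*{Introduction}

{\bf 1.} Two classical rolling problems can be solved explicitly. The center of a homogeneous ball on a uniformly rotating plane moves in a circle (Earnshaw~\cite{Er}). A balanced ball with an arbitrary tensor of inertia on a fixed plane is integrable by quadratures (Chaplygin~\cite{Chap}); the motion of its contact point is analyzed in~\cite{Drift}.

Their common generalization is the Chaplygin ball on a rotating plane. Its constraints are affine in the velocities, and the energy is replaced by the Jacobi integral, also called the moving energy~\cite{Jacobi,FS}. For this problem the integral was written down in~\cite{FGS}.

{\bf 2.} Our starting point is the paper of Bizyaev, Borisov and Mamaev~\cite{BBM}. They found a conserved angular momentum $\bs M$ and an invariant measure, and reduced the problem to a three-dimensional map. Computing Poincar\'e maps for particular parameter values, they observed chaos in three cases: for an asymmetric ball, for an asymmetric ball with vertical $\bs M$, and for a dynamically symmetric ball. From the last of these they concluded that a claim of integrability made by Tz\'enoff~\cite{Tz} is wrong. They also found an additional integral for the symmetric ball with vertical~$\bs M$.

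Tsiganov~\cite{Ts} later separated the variables in this integrable case and found a conformally Hamiltonian form of the equations for $\bs M=0$. The conservation of $\bs M$ was extended to a vibrating plane in~\cite{KP} and to general affine rolling constraints in~\cite{CG}. To our knowledge, nonintegrability on the rotating plane has not been proved for any values of the parameters.

{\bf 3.} In this paper we prove that chaos occurs in all three cases, and we determine all balls for which an additional analytic integral exists. Neither the angular velocity of the plane nor the asymmetry of the ball is assumed to be small, and no exceptional parameter values are excluded. The small parameters in the proofs come from the choice of the integral manifold. The results are stated in Section~\ref{sec2}.

{\bf 4.} For the asymmetric ball we use the Poincar\'e--Melnikov method~\cite{Mel}, as was done for the heavy rigid body by Kozlov and Ziglin (see~\cite{Koz}). The separatrices are given here by an elliptic integral of the third kind, and the Melnikov function is an alternating series of nonelementary integrals. The main step is to show that this function is never identically zero.

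For the symmetric ball the corresponding unperturbed problem has no separatrices, and the mechanism is different. Once per revolution, the slowly varying momentum that drives the precession of the ball passes close to zero, and an adiabatic invariant jumps. This resembles Majorana's problem of a spin in a field passing near zero~\cite{Maj}. The resulting Poincar\'e map is similar to a linked twist map~\cite{Dev}.

In both cases we obtain symbolic dynamics by stretching paths. This idea comes from the theory of topological horseshoes~\cite{BW,KY,PZ}; its application to linked twist maps is described in~\cite{Pir}.

\section{Equations of motion and conservation laws}
\label{sec1}

Let the ball have mass $m$, radius $a$ and central tensor of inertia ${\bf I}=\operatorname{diag}(I_1,I_2,I_3)$, $I_j>0$, and put $d=ma^2$. The plane rotates with angular velocity $\Omega\ne0$. We use the following notation:
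\begin{itemize}
\item[--] ${\bf Q}\in SO(3)$ is the orientation of the ball and $\om$ is its angular velocity;
\item[--] $\ga$ is the vertical unit vector, and the subscript $\perp$ denotes the horizontal part of a vector;
\item[--] $\bs R$ is the horizontal vector from the axis of rotation of the plane to the center of the ball.
\end{itemize}
The velocity of the center is $\bs v=a\om\times\ga+\Omega\ga\times\bs R$. Define
\[
\bs L={\bf I}\om,\qquad \bs K=\bs L+d\om_\perp,\qquad
\bs M=\bs L+ma\ga\times\bs v=\bs K-ma\Omega\bs R .
\]
In the fixed frame, the balance of angular momentum about the center reads $\dot{\bs L}=-ma\ga\times\dot{\bs v}$. Hence $\bs M$ is constant in space~\cite{BBM} and $\dot{\bs K}=ma\Omega\bs v$. Thus, in the fixed frame,
\begin{equation}\label{eq}
\dot{\bs K}=\Omega\,\ga\times(\bs L-\bs M),\qquad \dot{\bf Q}=\widehat{\om}\,{\bf Q}.
\end{equation}
Here $\widehat\om$ is the operator $\om\times{}$, and $\om$ and $\bs L$ are linear functions of $\bs K$ that depend on $\bf Q$. The number $\lambda=(\bs M,\ga)=(\bs K,\ga)=(\bs L,\ga)$ is constant. The Jacobi integral is
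\[
E=\frac12(\bs K,\om)-\frac1{2d}|\bs K-\bs M|^2 .
\]

For fixed $\bs M$, equations~\eqref{eq} define an analytic system on
\[
\cM^5_{\bs M}=\{({\bf Q},\bs K_\perp)\}=SO(3)\times\mathbb R^2 .
\]
We denote its level $E=h$ by $\cM^4_{\bs M,h}$.

Put ${\bf C}={\bf I}^{-1}$, and let ${\bf C}_\gamma$ be the positive definite operator $\bs p\mapsto({\bf C}\bs p)_\perp$ on the horizontal plane. If $\lambda=0$, then
\begin{equation}\label{hor}
\om_\perp={\bf C}_\gamma\bs L,\qquad \bs K=(1+d{\bf C}_\gamma)\bs L,\qquad
\bs K^2-d(\bs K,\om)=\big(\bs K,(1+d{\bf C}_\gamma)^{-1}\bs K\big).
\end{equation}
The following elementary fact answers the question in~\cite{BBM} about unbounded motions.

\begin{proposition}\label{prop}
All levels $\cM^4_{\bs M,h}$ are compact, so every trajectory of the contact point is bounded. For $h<0$ the level is an analytic manifold diffeomorphic to $SO(3)\times S^1$.
\end{proposition}

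\begin{proof}
For fixed $\bf Q$, the function $-2dE$ is a quadratic polynomial in $\bs K_\perp$. By~\eqref{hor} its quadratic part is positive definite, uniformly in $\bf Q$. At $\bs K=\bs M$ we have $E\ge0$. Hence for $h<0$ the curve $E=h$ is an ellipse surrounding $\bs M_\perp$, and it is parameterized by the polar angle of $\bs R$.
\end{proof}

\section{Reduction and statement of the results}
\label{sec2}

Reduction by rotations about the axis of the plane gives a system for the body components of $(\om,\ga,\bs R)$ on $\cM^7=TS^2\times\mathbb R^3$, with the integrals $\bs M^2$, $\lambda$ and $E$. If $\bs M\nparallel\ga$, the common level of the first two integrals is identified with $\cM^5_{\bs M}$. If $\bs M=\lambda\ga$, the rotations act on $\cM^5_{\bs M}$. The quotient is the four-dimensional system, written in the body frame,
\begin{equation}\label{vert}
\dot{\bs K}=\Omega\ga\times\bs K+(\bs K-d\Omega\ga)\times\om,\qquad
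\dot\ga=\ga\times\om,\qquad \ga^2=1,\quad(\bs K,\ga)=\lambda .
\end{equation}

By an {\it additional integral} of one of these systems we mean a real-analytic first integral that is functionally independent of the known ones. No assumption is made on its growth or on its complex continuation. In the following theorems $m>0$, $a>0$ and $\Omega\neq0$ are arbitrary.

\begin{theorem}\label{th1}
Let $I_1,I_2,I_3$ be pairwise distinct. For every $\bs M$ there is $h_0<0$ such that the flow on $\cM^4_{\bs M,h}$ has positive topological entropy for all $h<h_0$. For every $\bs M$, the system on $\cM^5_{\bs M}$ has no additional integral.
\end{theorem}

\begin{theorem}\label{th2}
Let $I_1=I_2\ne I_3$. For every $\lambda_0>0$ there is $\mu_0$ with the following property. If $|\lambda|\le\lambda_0$ and $|\bs M_\perp|\ge\mu_0$, then for all $h$ in some open interval of negative numbers:
\begin{itemize}
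\item[(a)] the flow on $\cM^4_{\bs M,h}$, reduced by the axial symmetry of the ball, has a Poincar\'e map $S^2\to S^2$ with topological entropy at least $\ln2$ and with a transverse homoclinic point;
\item[(b)] every real-analytic first integral on $\cM^4_{\bs M,h}$ is constant.
\end{itemize}
\end{theorem}

These two theorems lead to the following classification.

\begin{theorem}\label{th3}
For every $\lambda$, the system~\eqref{vert} has an additional integral if and only if at least two moments of inertia coincide. Otherwise, on each sufficiently low level of $E$ it has positive topological entropy and no nonconstant analytic integral.
\end{theorem}

\begin{theorem}\label{th4}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $I_1=I_2=I_3$;
\item[(ii)] the reduced system on $\cM^7$ has an additional integral;
\item[(iii)] the topological entropy is zero on every level $\cM^4_{\bs M,h}$.
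\end{itemize}
\end{theorem}

Sections~\ref{sec3} and~\ref{sec4} are independent, and each has its own auxiliary notation.

\section{The dynamically asymmetric ball}
\label{sec3}

{\bf 1. Motion far from the axis.}
Number the principal axes $\bs e_1,\bs e_2,\bs e_3$ so that the numbers $c_j=1/I_j$ satisfy $c_1<c_2<c_3$. Write $\bs K=k\bs n+\lambda\ga$, where $k>0$ and $\bs n$ is a horizontal unit vector with polar angle $\psi$ in the fixed frame. The body components of $q=(\ga,\bs n)$ range over the manifold $V\cong SO(3)$ of orthonormal pairs.

We have $\om=k\om_0(q)+\lambda\om_1(q)$, and \eqref{eq} becomes
\[
\dot q=kX_0+\lambda X_1+\dot\psi\,Y,\qquad k\dot\psi=\Omega(\bs L-\bs M,\bs n),
\]
where $X_j=(\ga\times\om_j,\ \bs n\times\om_j)$ and $Y=(0,\ \ga\times\bs n)$. Put
\[
g(q)=1-d(\om_0,\bs n)=({\bf I}\om_0,\bs n)=\big(\bs n,(1+d{\bf C}_\gamma)^{-1}\bs n\big)>0 .
\]
Then $-2dE$ is a quadratic polynomial in $k$ with leading coefficient $g$. On the level $h=-1/(2d\ep^2)$, with $\ep>0$ small, we therefore have $1/k=\ep\sqrt g+O(\ep^2)$. Dividing the vector field by $k$, we obtain a system on $V\times S^1$ that is analytic in $\ep$ at $\ep=0$:
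\begin{equation}\label{pert}
q'=X_0+\ep\sqrt g\,(\lambda X_1+\Omega gY)+O(\ep^2),\qquad
\psi'=\ep\Omega g^{3/2}+O(\ep^2).
\end{equation}
In this section $t$ denotes the time of~\eqref{pert}.

For constant $k$ and $\lambda$, the field $kX_0+\lambda X_1$ describes the ball on a fixed plane. It preserves
\[
(\bs K,\om)=k^2(\om_0,\bs n)+2k\lambda(\om_0,\ga)+\lambda^2(\om_1,\ga).
\]
Comparing the coefficients of $k^3$ and $k^2\lambda$ gives the first two of the identities
\begin{equation}\label{der}
X_0g=0,\qquad X_1g=2d\,X_0(\om_0,\ga),\qquad Yg=-2d(\om_0,\ga\times\bs n).
\end{equation}
The third holds because $\bs K\mapsto\om$ is a symmetric operator that depends only on $\ga$.

\medskip
{\bf 2. An elliptic integral.}
Let $P(z)=(1+dz)(z-c_1)(c_3-z)$. In the half-plane $\Im z\le0$ consider the Schwarz--Christoffel integral
\[
\cT(z)=\int_{c_3}^z\frac{\zeta\,d\zeta}{(c_2-\zeta)\sqrt{P(\zeta)}},
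\]
where $\sqrt P>0$ on $(c_1,c_3)$. It is continuous everywhere, including infinity, except at $c_2$. Its imaginary part is bounded.

On the intervals $(c_3,\infty)$, $(-1/d,c_1)$ and $(-\infty,-1/d)$, the root $\sqrt P$ equals $i|P|^{1/2}$, $-i|P|^{1/2}$ and $-|P|^{1/2}$, respectively. Denote the values of $\Im\cT$ at $0$, $c_1$ and $\infty$ by $W_0$, $W_1$ and $W_\infty$. As $z$ increases along the real axis, $\cT$ behaves as follows:
\begin{equation}\label{table}
\begin{array}{ll}
(-\infty,-1/d]:&\cT=iW_\infty+r,\ \text{where $r$ increases from $0$ to some $\ell>0$};\\[2pt]
[-1/d,c_1]:&\Re\cT=\ell,\ \text{and $\Im\cT$ has its minimum at $z=0$};\\[2pt]
[c_1,c_2):&\cT=\ell+iW_1+r,\ \text{where $r$ increases from $0$ to $+\infty$};\\[2pt]
(c_2,c_3]:&\cT\ \text{is real and decreases from $+\infty$ to $0$};\\[2pt]
[c_3,+\infty):&\Re\cT=0,\ \text{and $\Im\cT$ increases from $0$ to $W_\infty$}.
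\end{array}
\end{equation}

Define even functions $x_*(\tau)\in[c_1,c_2)$ and $y_*(\tau)\in(c_2,c_3]$ by
\[
\cT(x_*)=\ell+iW_1+|\tau|,\qquad \cT(y_*)=|\tau| .
\]
Up to translation, they are the only nonconstant analytic solutions, with values in these intervals, of
\begin{equation}\label{sep}
z^2(dz/d\tau)^2=(z-c_2)^2P(z).
\end{equation}
Put $\xi=\sqrt{c_2-x_*}$, $\eta=\sqrt{y_*-c_2}$ and $\rho=\sqrt{P(c_2)}/(2c_2)$. Near $c_2$ we have $\Re\cT=-(2\rho)^{-1}\ln|z-c_2|+{\rm const}+o(1)$, with the same constant on both sides. Hence, for some $\eta_\infty>0$,
\begin{equation}\label{tails}
\eta(\tau)\sim\eta_\infty\rme^{-\rho|\tau|},\qquad
\xi(\tau)\sim\eta_\infty\rme^{-\rho(|\tau|+\ell)}\qquad(|\tau|\to\infty).
\end{equation}
Finally, set
\[
G(s)=\int_{-\infty}^\infty\xi(\tau)\,\eta(\tau+s)
\Big(\frac1{x_*(\tau)}-\frac1{y_*(\tau+s)}\Big)d\tau,\qquad
D(s)=\sum_{j\in\mathbb Z}(-1)^jG(s-2j\ell).
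\]
The function $G$ decays exponentially. So $D$ is continuous, and $D(s+2\ell)=-D(s)$.

\medskip
{\bf 3. The unperturbed separatrices.}
Introduce the horizontal unit vector
\[
\bs p=g^{-1/2}(1+d{\bf C}_\gamma)^{-1/2}\bs n .
\]
The map $(\ga,\bs n)\mapsto(\ga,\bs p)$ is an analytic diffeomorphism of $V$, and $g^{-1}=1+d({\bf C}\bs p,\bs p)$. Moreover,
\begin{equation}\label{factor}
({\bf C}\bs p,\bs p)-c_2\bs p^2=(c_3-c_1)(\bs u_+,\bs p)(\bs u_-,\bs p),\qquad
\bs u_\pm=\frac{\sqrt{c_3-c_2}\,\bs e_3\pm\sqrt{c_2-c_1}\,\bs e_1}{\sqrt{c_3-c_1}} .
\end{equation}
Thus the level $g=g_0:=(1+dc_2)^{-1}$ is the union of the two tori $(\bs u_\pm,\bs p)=0$. They intersect transversally along the circles $\Gamma_\pm=\{\bs p=\bs n=\pm\bs e_2\}$, on which $dg=0$. On these circles $\om_0=\bs n/(I_2+d)$, so they are periodic orbits of $X_0$. The rest of the level consists of four invariant cylinders.

\begin{lemma}\label{lem1}
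The orbits $\Gamma_\pm$ are hyperbolic, with multipliers $\rme^{4\rho\ell}$ and $\rme^{-4\rho\ell}$. Each cylinder consists of trajectories going from one of these orbits to the other. These trajectories can be parameterized by $s\in\mathbb R/4\ell\mathbb Z$ so that
\begin{equation}\label{mel}
\int_{-\infty}^\infty(\om_0,\ga\times\bs n)\,dt=\pm\tfrac12\sqrt{g_0}\,D(s),
\end{equation}
where the sign depends only on the cylinder.
\end{lemma}

\begin{proof}
Let $\bs u$ be one of the vectors $\bs u_\pm$, let $\tilde{\bs u}$ be the other, and put $\bs f=\bs u\times\bs e_2$. Parameterize the torus $(\bs u,\bs p)=0$ by
\[
\bs p=\cos\alpha\,\bs e_2+\sin\alpha\,\bs f,\qquad
\ga=\cos\theta\,\bs u+\sin\theta\,\bs u\times\bs p .
\]
Its two cylinders are $0<\pm\alpha<\pi$. By~\eqref{factor}, the matrix of ${\bf C}_\gamma-c_2$ in the basis $\bs p$, $\ga\times\bs p$ is
\begin{equation}\label{matrix}
\varkappa\sin\theta\begin{pmatrix}0&\sin\alpha\\ \sin\alpha&2\cos\theta\cos\alpha\end{pmatrix}
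+(c_3-c_1)(\bs u,\tilde{\bs u})\sin^2\theta\begin{pmatrix}0&0\\0&1\end{pmatrix},
\end{equation}
where $\varkappa=-\frac12(c_3-c_1)(\tilde{\bs u},\bs f)\neq0$. The constant $\varkappa$ has opposite signs on the two tori.

Let $x\in[c_1,c_2]$ and $y\in[c_2,c_3]$ be the eigenvalues of ${\bf C}_\gamma$, and let $\bs e_x$ and $\bs e_y=\ga\times\bs e_x$ be its unit eigenvectors. Put $\hat x=x/\sqrt{1+dx}$ and $\hat y=y/\sqrt{1+dy}$. By~\eqref{hor},
\begin{equation}\label{gam}
\ga'=\sqrt{g_0}\,(\hat xp_x\bs e_y-\hat yp_y\bs e_x).
\end{equation}
If $\sin\theta=0$, then $x=y=c_2$, so $\ga'$ is a positive multiple of $\ga\times\bs p$. Hence $\theta'>0$ at these points.

Call a maximal time interval on which $\sin\theta\ne0$ a {\it passage}. During a passage on a cylinder we have $x<c_2<y$ by~\eqref{matrix}. Since $({\bf C}\bs p,\bs p)=c_2$,
\[
p_x^2=\frac{y-c_2}{y-x},\qquad p_y^2=\frac{c_2-x}{y-x}.
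\]
The eigenvalues $x,y$ are the sphero-conical coordinates of $\ga$. Their coordinate lines are tangent to $\bs e_x,\bs e_y$, and
\[
|d\ga|^2=\frac{y-x}4\Big(\frac{(dx)^2}{\Pi(x)}-\frac{(dy)^2}{\Pi(y)}\Big),\qquad
\Pi(z)=(z-c_1)(z-c_2)(z-c_3).
\]
As in Chaplygin's integration~\cite{Chap}, we change time by
\[
d\tau=\frac{2\sqrt{g_0}\,\hat x\hat y}{y-x}\,dt .
\]
Then~\eqref{gam} shows that both $x$ and $y$ satisfy~\eqref{sep}.

Neither of them is constant. Indeed, $x\equiv c_1$ would mean $\gamma_1\equiv0$ and $\bs e_x=\pm\bs e_1$, which contradicts~\eqref{gam} because $p_y\ne0$. The case $y\equiv c_3$ is excluded in the same way. Thus $x=x_*(\tau)$ and $y=y_*(\tau+s)$ for some $s$.

By~\eqref{tails}, the passage has finite duration in $t$. At its ends $x=y=c_2$, so $\tau$ runs over all of $\mathbb R$. Consequently, a trajectory consists of passages $j\pi<\theta<(j+1)\pi$, $j\in\mathbb Z$, each with its own shift $s_j$.

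To relate the shifts, consider the ratio $\sqrt{(y-c_2)/(c_2-x)}$. By~\eqref{tails}, it tends to $\rme^{\rho(\ell+s_j)}$ at the beginning of the $j$th passage and to $\rme^{\rho(\ell-s_j)}$ at its end. On the other hand, near $\theta=j\pi$ the eigenvalues of~\eqref{matrix} are
\[
\varkappa(\theta-j\pi)(\cos\alpha\pm1)+O\big((\theta-j\pi)^2\big).
\]
Let $\alpha_j$ be the value of $\alpha$ at $\theta=j\pi$. Then the limit of the ratio just after this moment is $|\cot(\alpha_j/2)|^{\operatorname{sgn}\varkappa}$, and the limit just before it is the reciprocal. Therefore
\[
s_{j+1}=s_j-2\ell,\qquad
\tan\frac{\alpha_{j+1}}2=\rme^{2\rho\ell\operatorname{sgn}\varkappa}\tan\frac{\alpha_j}2,
\]
and $s_0$ takes all real values on each cylinder. (This is the analog of the classical rule for geodesics through the umbilics of an ellipsoid.) The second relation gives the return maps to $\theta=0\bmod2\pi$ on both tori. This proves the first two assertions.

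Finally, by~\eqref{hor},
\[
(\om_0,\ga\times\bs n)=\frac{g_0(y-x)p_xp_y}{\sqrt{(1+dx)(1+dy)}} .
\]
Here $(y-x)p_xp_y=({\bf C}\bs p,\ga\times\bs p)=\varkappa\sin\theta\sin\alpha$. This quantity has modulus $\xi(\tau)\eta(\tau+s_j)$, and its sign alternates from one passage to the next. Passing to the time $\tau$, we see that the $j$th passage contributes $\pm(-1)^j\frac12\sqrt{g_0}\,G(s_j)$ to the integral. Summation gives~\eqref{mel} with $s=s_0$.
\end{proof}

{\bf 4. The Melnikov function does not vanish identically.}

\begin{lemma}\label{lem2}
For all $d>0$ and $0<c_1<c_2<c_3$, the function $D$ takes values of both signs.
\end{lemma}

\begin{proof}
Since $D$ is antiperiodic, it suffices to find one nonzero Fourier coefficient. Let $\nu>0$ satisfy $\cos\nu\ell=0$. Then
\begin{equation}\label{four}
\int_0^{2\ell}D(s)\rme^{i\nu s}ds=\int_{-\infty}^\infty G(s)\rme^{i\nu s}ds=4(A_1B_0-A_0B_1),
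\end{equation}
where, for $j=0,1$,
\[
A_j=\int_0^\infty x_*^{-j}\,\xi\cos\nu\tau\,d\tau,\qquad
B_j=\int_0^\infty y_*^{-j}\,\eta\cos\nu\tau\,d\tau .
\]

{\it Step 1: a relation between $A_j$ and $B_j$.} We apply Cauchy's theorem in a large lower half-disk to the form
\[
z^{-j}\sqrt{z-c_2}\;\rme^{i\nu\cT(z)}\,\cT'(z)\,dz .
\]
The form is regular at $z=0$, and its finite singularities are of inverse square root type. For real $z<c_2$ we have $\sqrt{z-c_2}=-i\sqrt{c_2-z}$. Using~\eqref{table} and $\rme^{i\nu\ell}=i\sin\nu\ell$, we find the real parts of the contributions as the radius tends to infinity:
\begin{itemize}
\item[--] on $(-1/d,c_1)$ and $(c_3,\infty)$ the form is purely imaginary;
\item[--] the interval $(c_2,c_3)$ gives $-B_j$;
\item[--] the interval $(c_1,c_2)$ gives $\sin(\nu\ell)\,\rme^{-\nu W_1}A_j$;
\item[--] the interval $(-\infty,-1/d)$ gives $\rme^{-\nu W_\infty}\int_0^\ell z^{-j}\sqrt{c_2-z}\,\sin\nu r\,dr$, where $z=z(r)$ is defined by $\cT(z)=iW_\infty+r$;
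\item[--] the semicircle gives $\pi d^{-1/2}\rme^{-\nu W_\infty}$ for $j=0$ and zero for $j=1$, because $\sqrt{z-c_2}\,\cT'(z)\sim id^{-1/2}z^{-1}$ and $\arg z$ decreases by $\pi$.
\end{itemize}
Hence $B_j=\sin(\nu\ell)\,\rme^{-\nu W_1}A_j+\rme^{-\nu W_\infty}R_j$, where
\[
R_0=\frac\pi{\sqrt d}+\int_0^\ell\sqrt{c_2-z}\,\sin\nu r\,dr,\qquad
R_1=\int_0^\ell\frac{\sqrt{c_2-z}}z\,\sin\nu r\,dr .
\]
The terms containing $W_1$ cancel in~\eqref{four}, and we obtain
\begin{equation}\label{cancel}
A_1B_0-A_0B_1=\rme^{-\nu W_\infty}(A_1R_0-A_0R_1).
\end{equation}
The function $\sqrt{c_2-z(r)}$ is positive and decreasing, and $\int_0^{r}\sin\nu r'\,dr'\ge0$ for all $r\ge 0$. Therefore $R_0\ge\pi/\sqrt d$. The integrand of $R_1$ is bounded uniformly in $\nu$. It remains to show that $A_1>0$ and $A_0=o(A_1)$ as $\nu\to\infty$.

{\it Step 2: asymptotics of $A_j$.} We have
\[
A_j=\Re\int_{c_1}^{c_2}z^{-j}\sqrt{c_2-z}\;\rme^{-i\nu(\cT(z)-\cT(c_1))}\,\cT'(z)\,dz,
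\]
and the exponential has modulus $\rme^{\nu(\Im\cT-W_1)}$. Near the origin $\cT'(z)=iv_0z+O(z^2)$ with $v_0>0$. Hence $\Im\cT<W_0$ on a short segment $z=-ir$, $0<r\le r_0$.

Let $U$ be the component of $\{\Im z<0,\ \Im\cT<W_0\}$ that contains this segment. By the minimum principle for bounded harmonic functions, $U$ has a real boundary point $z_*\ne c_2$ with $\Im\cT(z_*)<W_0$. By~\eqref{table}, $z_*>c_2$ and $\Im\cT\le\Im\cT(z_*)$ on $(c_2,z_*]$. So there is a path from $-ir_0$ through $U$ to $z_*$, and then along the real axis to $c_2$, on which $\sup\Im\cT<W_0$.

Replace $[c_1,c_2]$ by the segment from $c_1$ to $0$, followed by the segment from $0$ to $-ir_0$ and then by this path. The first piece contributes a purely imaginary number. The last piece is exponentially small compared with $\rme^{\nu(W_0-W_1)}$. On the middle piece, Laplace's method gives
\[
A_1=\rme^{\nu(W_0-W_1)}\sqrt{\frac{\pi c_2v_0}{2\nu}}\,\big(1+o(1)\big),\qquad
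A_0=O\big(\nu^{-1}\rme^{\nu(W_0-W_1)}\big).
\]
Thus~\eqref{cancel} is positive for all large $\nu$ with $\cos\nu\ell=0$.
\end{proof}

{\bf 5. Splitting of the separatrices.}
For $\ep=0$ the tori $\Gamma_\pm\times S^1$ of~\eqref{pert} are normally hyperbolic, and the flow on them is isometric. By Fenichel's theorem~\cite{Fen}, they persist for small $\ep$ as invariant tori $\mathbb T_\pm$. These tori and their local stable and unstable manifolds have any prescribed finite smoothness, jointly with $\ep$.

Near each torus we take Floquet coordinates and straighten these manifolds. This gives coordinates $(\zeta_u,\zeta_s,\varphi,\psi)$, where $\varphi\bmod2\pi$ is the phase on $\Gamma_\pm$. In a box $|\zeta_u|,|\zeta_s|\le\delta$ we have
\[
\zeta_u'=\Lambda_u\zeta_u,\qquad \zeta_s'=-\Lambda_s\zeta_s,
\]
where the functions $\Lambda_u$, $\Lambda_s$ and $\varphi'$ lie between two positive constants.

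Call $\zeta_s=\pm\delta$ the {\it entry faces} and $\zeta_u=\pm\delta$ the {\it exit faces}. A point that enters with $\zeta_u\neq0$ leaves through the face determined by the sign of $\zeta_u$. The time it spends in the box and the increment of $\varphi$ both lie between positive multiples of $\ln(\delta/|\zeta_u|)$. The value of $\zeta_s$ at the exit tends to zero with $\zeta_u$.

By Lemma~\ref{lem1}, the flow defines a {\it transition map} from a fixed neighborhood of $\zeta_s=0$ in each exit face to an entry face of the other box. Let $\bar\zeta_u$ be the coordinate $\zeta_u$ of the image. For $\zeta_s=0$ we claim that
\begin{equation}\label{split}
\bar\zeta_u=\ep\,b(\varphi)\,D(s(\varphi))+o(\ep)
\end{equation}
uniformly in $\varphi$ and $\psi$. Here $b$ is continuous and has no zeros, and $s(\varphi)$ is the parameter of the unperturbed trajectory.

This is the usual Melnikov formula. Since $dg=0$ on $\Gamma_\pm$, we have $g=g_0+O(\ep^2)$ on $\mathbb T_\pm$. Along a trajectory asymptotic to $\mathbb T_\pm$ we have $dg=O(\rme^{-c|t|}+\ep)$ for some $c>0$. Integrate $g'$ along the unstable and the stable trajectory over times of order $\ln(1/\ep)$. At points of the entry face with the same $(\varphi,\psi)$, the values of $g$ on the two manifolds then differ by
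\[
\ep\sqrt{g_0}\int_{-\infty}^\infty(\lambda X_1g+\Omega g_0Yg)\,dt+o(\ep),
\]
where the integral is taken along the unperturbed trajectory.

By~\eqref{der} the first term integrates to zero, because $(\om_0,\ga)=0$ on $\Gamma_\pm$. By~\eqref{der} and~\eqref{mel}, the second term gives a nonzero constant times $D(s)$. Since $\partial g/\partial\zeta_u\ne0$ on the entry face at $\zeta_u=0$, formula~\eqref{split} follows.

By Lemma~\ref{lem2}, there are $c_0>0$ and, for each exit face, two values $\varphi_\pm$ such that for all small $\ep>0$ and all $\psi$
\begin{equation}\label{signs}
\pm\bar\zeta_u\ge2c_0\ep\qquad\text{at}\quad\zeta_s=0,\quad\varphi=\varphi_\pm .
\end{equation}

{\bf 6. Proof of Theorem~\ref{th1}.}
Along paths we regard $\varphi$ as a real variable. Choose $\Theta$ so that the transition maps take any path on which the oscillation of $\varphi$ is at most $2\pi$ to a path on which it is at most $\Theta$. Call a path in an entry face {\it admissible} if it joins $\zeta_u=-c_0\ep$ with $\zeta_u=c_0\ep$ and the oscillation of $\varphi$ on it is at most $\Theta$.

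Fix a small $\ep$. By~\eqref{signs} we can choose $0<\delta_2<c_0\ep$ with the following property. Every point that enters with $0<|\zeta_u|\le\delta_2$ exits in the domain of the transition map, and $\pm\bar\zeta_u\ge c_0\ep$ if it exits with $\varphi=\varphi_\pm$. Next choose $0<\delta_1<\delta_2$ so that every increment of $\varphi$ in the box for $|\zeta_u|=\delta_1$ exceeds every increment for $|\zeta_u|=\delta_2$ by more than $\Theta+4\pi$.

For either sign, an admissible path contains a subpath that lies in the layer $\delta_1\le\pm\zeta_u\le\delta_2$ and joins its two boundaries. On the image of this subpath in the exit face, $\varphi$ changes by more than $4\pi$. So the image contains a piece that joins $\varphi_+$ with $\varphi_-$ (mod $2\pi$) with oscillation at most $2\pi$. The transition map takes this piece to a path that again contains an admissible path.

Consider the compact set of points of the entry faces all of whose successive entries satisfy $\delta_1\le|\zeta_u|\le\delta_2$. By induction and compactness, every sequence of signs of $\zeta_u$ is realized on this set. Hence the return map on it has the full one-sided shift on two symbols as a continuous factor. The return times are bounded, also in the original time. By the variational principle and Abramov's formula, the flow has positive topological entropy. This holds for all small $\ep$, that is, for all $h<h_0$.

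We turn to first integrals, and first prove the following statement.

\smallskip
$(*)$ {\it If $\ep$ is small and an analytic integral $F$ on $\cM^4_{\bs M,h}$ is constant on $\mathbb T_+$, then $F$ is constant.}
\smallskip

Take an analytic arc inside the box of $\mathbb T_-$ that crosses $\zeta_u=0$ transversally. As a point of the arc approaches the crossing, its exit values satisfy $\zeta_s\to0$ and $\varphi\to\infty$. By~\eqref{signs}, $\bar\zeta_u$ vanishes infinitely often. Thus points of the stable manifold of $\mathbb T_+$ accumulate on the arc, and $F=F(\mathbb T_+)$ on the whole arc. Such arcs fill an open set, and the level is connected by Proposition~\ref{prop}. This proves~$(*)$.

By~\eqref{pert}, the return map to $\varphi=0$ on $\mathbb T_+$ has the form $\psi\mapsto\psi+c\ep+O(\ep^2)$ with $c\ne0$. Its rotation number depends continuously on $\ep$, so it is irrational for uncountably many small $\ep$. For these $\ep$ the flow on $\mathbb T_+$ has a unique minimal set, and every continuous integral is constant on $\mathbb T_+$.

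Now let $F$ be an analytic integral on $\cM^5_{\bs M}$. By~$(*)$, the form $dF\wedge dE$ vanishes on uncountably many low levels. Each ray with fixed $(q,\psi)$ meets all these levels. By analyticity, $dF\wedge dE$ vanishes on every such ray, and hence everywhere. \qed

\section{The dynamically symmetric ball}
\label{sec4}

{\bf 1. Equations for the symmetry axis.}
Let $I_1=I_2=A$, and let $\bs e$ be the unit vector of the symmetry axis. We work in the fixed frame and put
\begin{gather*}
z=(\bs e,\ga),\qquad s=(\bs L,\bs e),\qquad b=1+\frac dA,\qquad \chi=\frac d{I_3}-\frac dA,\\
N(z)=\sqrt{b+\chi(1-z^2)},\qquad \Phi(z)=\int_0^z\frac{dz}{N}.
\end{gather*}
Since $b>0$ and $b+\chi>0$, the functions $N$ and $\Phi$ are analytic on $[-1,1]$.

Identify the horizontal plane with $\mathbb C$ and write $w=\bs K_\perp$. From $\om=\bs L/A+(\chi/d)s\bs e$ we get
\begin{equation}\label{axis}
A\dot{\bs e}=\bs L\times\bs e,\qquad w=b\bs L_\perp+\chi s\bs e_\perp,\qquad
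N^2s=(w,\bs e)+b\lambda z .
\end{equation}
Together with the first equation of~\eqref{eq}, this is the system reduced by the axial symmetry. Differentiate the second relation and take the scalar product with $\bs e$. Since $\dot s=(\dot{\bs L},\bs e)$, we obtain
\begin{equation}\label{Ns}
N\frac d{dt}(Ns)=(\dot w,\bs e).
\end{equation}

Write $w=k\rme^{i\psi}$ and $\bs e_\perp=(u+iv)\rme^{i\psi}$. On the unit sphere of the variables $(u,v,z)$ define
\[
J=\frac uN,\qquad g(J)=\frac{1-\chi J^2}b,\qquad
\vartheta=\arg\big(v+i\sqrt{bg(J)}\,z\big).
\]
We have $J^2\le1/(b+\chi)$, $g>0$ and $v^2+bgz^2=1-(b+\chi)J^2$. Thus $J$ and $\vartheta$ serve as a latitude and a longitude on the sphere. From~\eqref{axis} we find
\begin{gather}
\dot z=\frac{kv}{Ab},\qquad \dot v=-\frac{kg}A\,z-\dot\psi u+O(\lambda),\label{osc}\\
\bs L_\perp=g(J)w-i\chi AJ\rme^{i\psi}\dot\Phi+O(\lambda).\label{Lp}
\end{gather}
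Substituting $Ns=kJ+b\lambda z/N$ and $(\dot w,\bs e)=\dot ku+k\dot\psi v$ into~\eqref{Ns}, we obtain the exact relations
\begin{equation}\label{J}
\dot J=\frac{\dot\psi v}N-\frac{b\lambda}k\frac d{dt}\frac zN,\qquad
\frac vN=\frac{Ab}k\dot\Phi .
\end{equation}
Formulas~\eqref{Ns}--\eqref{J} also hold if $w(t)$ is a prescribed function of time.

\medskip
{\bf 2. The integral manifold and two sections.}
For the rest of this section let $\chi\ne0$. Reversing time if necessary, we assume $\Omega>0$. Choose the fixed axes so that $\bs M_\perp=\mu>0$. Divide all momenta by $\mu$ and multiply time by $\mu$. Then
\begin{equation}\label{w}
\dot w=i\ep(\bs L_\perp-1),\qquad \ep=\Omega/\mu,\qquad \lambda=O(\ep).
\end{equation}
All estimates below are uniform for the original $\lambda$ in $[-\lambda_0,\lambda_0]$.

In these units we consider the level $-2dE=1-2\beta\sqrt\ep$ with $0\le\beta\le\beta_0$. The constant $\beta_0$ is chosen in Lemma~\ref{lem3}. On this level $k$ is bounded and
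\begin{equation}\label{level}
2\Re w=k^2g(J)+2\beta\sqrt\ep+O(\ep k+\ep^2).
\end{equation}

Fix a small $k_0>0$. For small $\ep$, in the disk $k\le k_0$ we have $\Im\dot w\le-\ep/2$. In this disk the level is a graph $\Re w=\beta\sqrt\ep+O((\Im w)^2+\ep)$ over the variables $(\bs e,\Im w)$. The estimate of the remainder also holds for its derivatives in $\bs e$. For $T\ge1$ and $\ep<\ep_0(T)$ define two transversal sections of the level,
\[
\Sigma_{\rm in}=\{k\le k_0,\ \Im w=T\sqrt\ep\},\qquad
\Sigma_{\rm out}=\{k\le k_0,\ \Im w=-T\sqrt\ep\}.
\]
On each of them $\psi$ is $C^1$-close to a constant, so $(u,v,z)$ identifies the section with the unit sphere.

The layer between the sections contains all points of the level with $k<T\sqrt\ep$, and it can be entered only through $\Sigma_{\rm in}$. The flow across the layer defines a diffeomorphism $S_\ep:\Sigma_{\rm in}\to\Sigma_{\rm out}$.

\medskip
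{\bf 3. Passage near $w=0$.}
In the layer, divide $w$ by $\sqrt\ep$ and multiply time by $\sqrt\ep$. As $\ep\to0$ with $T$ fixed, the map $S_\ep$ converges uniformly, also in $\beta$, to a diffeomorphism $S$. It is the flow map of~\eqref{axis} with
\[
\lambda=0,\qquad w=\beta-it,\qquad -T\le t\le T,
\]
written in the variables $(u,v,z)$.

For $\lambda=0$ we have $b\bs L=N\,\nabla_{\bs e}\big[(w,\bs e)(b+\chi\bs e_\perp^2)^{-1/2}\big]$. So the vector field~\eqref{axis} is $N$ times a Hamiltonian field on the sphere. Hence $S$ preserves the probability measure, denoted by $\operatorname{mes}$, whose density with respect to area is proportional to $1/N$.

Choose $\sigma>0$ so small that the band $\mathcal B=\{|J|\le\sigma\}$ has measure less than $1/8$. Let $\mathcal D_\pm=\{\pm J>\sigma\}$ be the two remaining caps.

\begin{lemma}\label{lem3}
There is $\beta_0$ such that for every $T\ge1$ one can find $\beta\in(0,\beta_0)$ for which each of the sets $S(\mathcal D_+)$ and $S(\mathcal D_-)$ meets both $\mathcal D_+$ and $\mathcal D_-$.
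\end{lemma}

\begin{proof}
The hemisphere $H=\{J>0\}$ has measure $1/2$, and $f(\beta)=\operatorname{mes}(S(H)\cap H)$ is continuous in $\beta$.

For $\beta=0$, by~\eqref{J}, $J$ is constant for $t<0$ and for $t>0$. It changes sign at $t=0$, when $w$ reverses its direction. Hence $f(0)=0$.

For $\beta>0$, relation~\eqref{J} reads $\dot J=-Ab\,\beta(\beta^2+t^2)^{-3/2}\dot\Phi$. Integration by parts bounds the change of $J$ by $C/\beta^2$, with $C$ independent of $T$. Choose $\beta_0$ with $C/\beta_0^2<\sigma$. Then $f(\beta_0)\ge\operatorname{mes}\mathcal D_+>1/4$.

So $f(\beta)=1/4$ for some $\beta\in(0,\beta_0)$. For this $\beta$, the image of either hemisphere meets either hemisphere in a set of measure $1/4$. Removing $\mathcal B$ and $S(\mathcal B)$ from these four sets leaves sets of positive measure.
\end{proof}

{\bf 4. The rest of the revolution.}

\begin{lemma}\label{lem4}
Let $T$ be large and $\ep<\ep_0(T)$. Every trajectory starting on $\Sigma_{\rm out}$ reaches $\Sigma_{\rm in}$. On the way $J=J_0+O(T^{-3})$, where $J_0$ is the initial value. If $|J_0|\le\sigma/2$, the increment of $\vartheta$ is
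\begin{equation}\label{twist}
\frac1\ep\Big(\frac8{A\sqrt b}\,g(J_0)^{-3/2}+O(T^{-3})\Big).
\end{equation}
The constants in these estimates do not depend on $T$, $\ep$ or $\beta\in[0,\beta_0]$.
\end{lemma}

\begin{proof}
Assume $\sqrt\ep\le T^{-4}$. Follow the trajectory until it reaches $\Sigma_{\rm in}$, but no longer than the time $4\pi/(\ep\min g)$. During this time $k\ge T\sqrt\ep$. By~\eqref{w} and~\eqref{J},
\begin{equation}\label{slow}
|\dot w|\le C\ep,\qquad |\dot\psi|+|\dot J|\le C\ep/k\le C\sqrt\ep .
\end{equation}
By the first inequality, only a bounded number of visits to the disk $k\le k_0$ reach $k\le k_0/2$. During each visit $\Im\dot w\le-\ep/2$ and $k\ge\max(|\Im w|,T\sqrt\ep)$. Hence
\begin{equation}\label{int}
\int\ep k^{-n}\,dt\le C(T\sqrt\ep)^{1-n},\qquad n=2,4 .
\end{equation}

From~\eqref{Lp} and~\eqref{w} we get $k\dot\psi=\ep(kg-\cos\psi)+O(\ep^2)$. Eliminating $\cos\psi$ by~\eqref{level} gives
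\[
\dot\psi=\frac{\ep g}2-\frac{\beta\ep^{3/2}}{k^2}+O(\ep^{3/2}).
\]
Thus~\eqref{J} takes the form
\[
\dot J=f_1\dot\Phi+f_2\frac d{dt}\frac zN+O(\ep^{3/2}),\qquad
f_1=Ab\Big(\frac{\ep g}{2k}-\frac{\beta\ep^{3/2}}{k^3}\Big),\quad f_2=-\frac{b\lambda}k .
\]
Here $f_j=O(T^{-3})$, and $|\dot f_j|\le C(\ep^2k^{-2}+\ep^{5/2}k^{-4})$ by~\eqref{slow}. By~\eqref{int}, the total variation of $f_j$ is $O(T^{-3})$. Integration by parts gives $J=J_0+O(T^{-3})$.

Next, by~\eqref{Lp},
\[
\dot w=i\ep\big(g(J)w-1\big)+\ep\chi AJ\rme^{i\psi}\dot\Phi+O(\ep^2).
\]
Integration by parts and~\eqref{slow} show that the integral of the second term is $O(\sqrt\ep)$. Also $w(0)=O(T\sqrt\ep)$. With $g_0=g(J_0)$, Gronwall's inequality yields
\[
w(t)=\frac{1-\rme^{i\ep g_0t}}{g_0}+O(T^{-3}).
\]
So for large $T$ the point $w$ leaves the disk $k\le k_0$, makes one turn, and re-enters the disk from above. It reaches $\Sigma_{\rm in}$ at a time $t_1$ with $\ep t_1=2\pi/g_0+O(T^{-3})$, which is within the allowed time. It follows that
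\[
\ep\int_0^{t_1}k\,dt=\frac8{g_0^2}+O(T^{-3}).
\]

If $|J_0|\le\sigma/2$, the trajectory stays in $\mathcal B$. There~\eqref{osc} and~\eqref{slow} give $\dot\vartheta=kA^{-1}\sqrt{g/b}+O(\sqrt\ep)$. Integrating, we obtain~\eqref{twist}.
\end{proof}

Let $U_\ep:\Sigma_{\rm out}\to\Sigma_{\rm in}$ be the map given by Lemma~\ref{lem4}. It is an injective local diffeomorphism between spheres. Hence the Poincar\'e map $\mathcal P=S_\ep\circ U_\ep$ is an analytic diffeomorphism of the sphere $\Sigma_{\rm out}$.

\medskip
{\bf 5. Proof of Theorem~\ref{th2}.}
Let $\mathcal A_\pm=\{\sigma/4\le\pm J\le\sigma/2\}$. Since $\chi\ne0$, we have $g(\sigma/4)\ne g(\sigma/2)$. By Lemma~\ref{lem4} we can fix $T$ and $c>0$ so that for all small $\ep$:
\begin{itemize}
\item[--] $U_\ep(\mathcal A_\pm)\subset\mathcal B$;
\item[--] the increments of $\vartheta$ for any two points on different boundary circles of $\mathcal A_+$, or of $\mathcal A_-$, differ by at least $c/\ep$.
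\end{itemize}

For this $T$ take $\beta$ from Lemma~\ref{lem3}. The caps are open and connected, so there are three paths
\[
\Lambda_+\subset S^{-1}(\mathcal D_+),\qquad
\Lambda_-\subset S^{-1}(\mathcal D_-),\qquad
\Lambda_0\subset S(\mathcal D_+),
\]
each of which joins $\mathcal D_-$ with $\mathcal D_+$. Each of them crosses the annulus $\mathcal B$. Hence there is $\Theta$ such that every path in $\mathcal B$ along which $\vartheta$ changes by more than $\Theta$ meets all three. By uniform convergence,
\[
S_\ep(\Lambda_\pm)\subset\mathcal D_\pm,\qquad S_\ep(\mathcal B)\cap\Lambda_0=\varnothing
\]
for all small $\ep$ and all $\beta$ in a fixed open interval. This interval gives the interval of $h$ in the theorem. We also require $c/\ep>2\Theta$. These restrictions on $\ep$ determine $\mu_0$.

Call a path {\it admissible} if it lies in $S_\ep(\mathcal B)$ and meets both caps. The image of the circle $J=0$ is an example. For either sign, an admissible path contains a subpath that lies in $\mathcal A_\pm$ and joins its two boundary circles. This subpath misses $\Lambda_0$, so $\vartheta$ changes along it by at most $\Theta$. Its image under $U_\ep$ lies in $\mathcal B$, and along the image $\vartheta$ changes by at least $c/\ep-\Theta>\Theta$. So the image meets $\Lambda_+$ and $\Lambda_-$. Consequently, $\mathcal P$ takes the subpath to an admissible path.

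By induction and compactness, there is an orbit of $\mathcal P$ that visits the disjoint compact sets $\mathcal A_+$ and $\mathcal A_-$ in any prescribed order. Thus $h_{\rm top}(\mathcal P)\ge\ln2$. By Katok's theorem~\cite{Kat}, a $C^2$ diffeomorphism of a closed surface with positive topological entropy has a hyperbolic periodic point with a transverse homoclinic point. This proves~(a).

An analytic integral of $\mathcal P$ is constant on the unstable manifold of this periodic point. By the inclination lemma, this manifold accumulates on itself. The integral is therefore constant on every short analytic arc transversal to the manifold, and so it is constant on the sphere. Hence every analytic integral on $\cM^4_{\bs M,h}$ that is invariant under the axial symmetry is constant.

Now let $F$ be any analytic integral on $\cM^4_{\bs M,h}\cong SO(3)\times S^1$. Its Fourier components $F_j$ with respect to the axial symmetry are also analytic integrals. The functions $|F_j|^2$ are invariant under the symmetry, so they are constant. Suppose $F_j\ne0$ for some $j\neq0$. Then $F_j$ gives a map $SO(3)\to\mathbb C\setminus\{0\}$ with nonzero winding number on an orbit of the symmetry. This is impossible, because $\pi_1(SO(3))$ is finite. Thus $F=F_0$ is constant, which proves~(b). \qed

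\section{The case $\bs M\parallel\ga$ and the homogeneous ball}
\label{sec5}

{\bf 1. Proof of Theorem~\ref{th3}.}
Let the moments of inertia be distinct and $\bs M=\lambda\ga$. Then the right-hand side of~\eqref{pert} does not contain $\psi$. The equation for $q$ is the restriction of~\eqref{vert} to a level of $E$, up to the change of time. All constructions of Section~\ref{sec3} can be made independent of $\psi$, so this flow has positive entropy. The torus $\mathbb T_+$ projects onto a single periodic orbit. Hence any integral of~\eqref{vert} is constant on $\mathbb T_+$, and by~$(*)$ an analytic integral is constant on each low level.

Now let $I_1=I_2$. For $\bs M=\lambda\ga$ we have $(\dot w,\bs e)=\Omega(\ga\times\bs L,\bs e)=\Omega A\dot z$. By~\eqref{Ns}, the function
\[
Ns-\Omega A\Phi(z)
\]
is an analytic integral; it is a form of the integral found in~\cite{BBM}. It is independent of $E$, because for $\bs e_\perp\ne0$ its level curves in the $w$-plane are straight lines, whereas those of $E$ are ellipses. \qed

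\medskip
{\bf 2. Proof of Theorem~\ref{th4}.}
Suppose that (i) fails. Then (iii) fails by Theorems~\ref{th1} and~\ref{th2}, since the entropy of a flow is at least that of its quotient. By the same theorems and analyticity, any analytic integral $F$ on $\cM^7$ is dependent on $E$ on $\cM^5_{\bs M}$ for an open set of nonvertical vectors $\bs M$. So the form $dF\wedge dE\wedge d\bs M^2\wedge d\lambda$ vanishes on an open subset of $\cM^7$, and hence everywhere. Thus (ii) fails.

Suppose that $I_1=I_2=I_3=A$. In the fixed frame $\om$ and $E$ depend only on $\bs K$ and $\bs M$, and $\dot w=i\Omega(w/b-\bs M_\perp)$. All solutions of this equation have the period $t_0=2\pi b/|\Omega|$. The time-$t_0$ map therefore has the form
\[
({\bf Q},\bs K)\mapsto\big({\bf U}(\bs K,\bs M)\,{\bf Q},\ \bs K\big),\qquad {\bf U}\in SO(3).
\]
It is an isometry on each invariant fiber $\bs K={\rm const}$, so (iii) holds.

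The matrices ${\bf Q}(t)$ and ${\bf Q}(t+t_0)$ satisfy the same linear equation. Hence
\[
{\bf Q}(t)^{-1}{\bf Q}(t+t_0)={\bf Q}^{-1}{\bf U}{\bf Q}
\]
is an analytic matrix integral. It is invariant under rotations about the vertical axis, so it descends to $\cM^7$. We have ${\bf U}\ne{\rm Id}$ for a slow spin with $\bs K=\bs M=\lambda\ga$, and therefore on an open dense set. There the matrix integral depends on $\bf Q$ at fixed $\bs K$ and $\bs M$, whereas the known integrals do not. Thus one of its entries is an additional integral, and (ii) holds. \qed

\section{Discussion}
\label{sec6}

The chaotic motions constructed above have a simple description. An asymmetric ball far from the axis rolls for long periods about its middle axis of inertia and then overturns. It can overturn in two ways, and every sequence of choices occurs. For a symmetric ball, the sign of the spin about the symmetry axis during each successive revolution on the table can be prescribed arbitrarily.

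Several questions remain open.
\begin{itemize}
\item[--] For the symmetric ball, Theorem~\ref{th2} requires $|\bs M_\perp|$ to be large. We do not know whether an additional integral is absent on $\cM^5_{\bs M}$ for each individual $\bs M$ with $\bs M_\perp\neq0$.
\item[--] The thresholds $h_0$ and $\mu_0$ are not explicit. We therefore make no claim about the particular integral manifolds computed in~\cite{BBM}.
\item[--] Our arguments do not show that the chaotic trajectories fill a set of positive volume.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBM}
Bizyaev I A, Borisov A V and Mamaev I S 2018
Dynamics of the Chaplygin Ball on a Rotating Plane
\textit{Russ. J. Math. Phys.} {\bf 25} 423--433 (arXiv:1807.08438)

\bibitem{Drift}
Borisov A V, Kilin A A and Mamaev I S 2013
The Problem of Drift and Recurrence for the Rolling Chaplygin Ball
\textit{Regul. Chaotic Dyn.} {\bf 18} 832--859

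\bibitem{Jacobi}
Borisov A V, Mamaev I S and Bizyaev I A 2015
The Jacobi Integral in Nonholonomic Mechanics
\textit{Regul. Chaotic Dyn.} {\bf 20} 383--400

\bibitem{BW}
Burns K and Weiss H 1995
A Geometric Criterion for Positive Topological Entropy
\textit{Comm. Math. Phys.} {\bf 172} 95--118

\bibitem{Chap}
Chaplygin S A 1903
On a Ball's Rolling on a Horizontal Plane
\textit{Mat. Sb.} {\bf 24} 139--168;
English translation: 2002 \textit{Regul. Chaotic Dyn.} {\bf 7} 131--148

\bibitem{CG}
Costa Villegas M and Garc\'{\i}a-Naranjo L C 2024
Affine Generalizations of the Nonholonomic Problem of a Convex Body Rolling without Slipping on the Plane
arXiv:2409.08072

\bibitem{Dev}
Devaney R L 1978
Subshifts of Finite Type in Linked Twist Mappings
\textit{Proc. Amer. Math. Soc.} {\bf 71} 334--338

\bibitem{Er}
Earnshaw S 1844
\textit{Dynamics, or an Elementary Treatise on Motion} 3rd ed. (Cambridge: Deighton)

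\bibitem{FGS}
Fass\`o F, Garc\'{\i}a-Naranjo L C and Sansonetto N 2018
Moving Energies as First Integrals of Nonholonomic Systems with Affine Constraints
\textit{Nonlinearity} {\bf 31} 755--782

\bibitem{FS}
Fass\`o F and Sansonetto N 2016
Conservation of `Moving' Energy in Nonholonomic Systems with Affine Constraints and Integrability of Spheres on Rotating Surfaces
\textit{J. Nonlinear Sci.} {\bf 26} 519--544

\bibitem{Fen}
Fenichel N 1971
Persistence and Smoothness of Invariant Manifolds for Flows
\textit{Indiana Univ. Math. J.} {\bf 21} 193--226

\bibitem{Kat}
Katok A 1980
Lyapunov Exponents, Entropy and Periodic Orbits for Diffeomorphisms
\textit{Publ. Math. IH\'ES} {\bf 51} 137--173

\bibitem{KY}
Kennedy J and Yorke J A 2001
Topological Horseshoes
\textit{Trans. Amer. Math. Soc.} {\bf 353} 2513--2530

\bibitem{KP}
Kilin A A and Pivovarova E N 2021
A Particular Integrable Case in the Nonautonomous Problem of a Chaplygin Sphere Rolling on a Vibrating Plane
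\textit{Regul. Chaotic Dyn.} {\bf 26} 775--786

\bibitem{Koz}
Kozlov V V 1983
Integrability and Non-Integrability in Hamiltonian Mechanics
\textit{Russian Math. Surveys} {\bf 38} (1) 1--76

\bibitem{Maj}
Majorana E 1932
Atomi orientati in campo magnetico variabile
\textit{Nuovo Cimento} {\bf 9} 43--50

\bibitem{Mel}
Melnikov V K 1963
On the Stability of the Center for Time-Periodic Perturbations
\textit{Trans. Moscow Math. Soc.} {\bf 12} 1--57

\bibitem{PZ}
Papini D and Zanolin F 2004
On the Periodic Boundary Value Problem and Chaotic-Like Dynamics for Nonlinear Hill's Equations
\textit{Adv. Nonlinear Stud.} {\bf 4} 71--91

\bibitem{Pir}
Pireddu M 2009
Fixed Points and Chaotic Dynamics for Expansive-Contractive Maps in Euclidean Spaces, with Some Applications
arXiv:0910.3832

\bibitem{Ts}
Tsiganov A V 2019
Hamiltonization and Separation of Variables for a Chaplygin Ball on a Rotating Plane
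\textit{Regul. Chaotic Dyn.} {\bf 24} 171--186

\bibitem{Tz}
Tz\'enoff I 1925
Quelques formes diff\'erentes des \'equations g\'en\'erales du mouvement des syst\`emes mat\'eriels
\textit{Bull. Soc. Math. France} {\bf 53} 80--105

\end{thebibliography}
\end{document}
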